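\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[theo]{Example}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}

\title[Logarithmic two-forms and DT invariants]
{Logarithmic Two-Forms and Donaldson--Thomas Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a simple normal crossings divisor $D$ in a smooth projective threefold $X$,
Maulik and Ranganathan conjectured that the zero dimensional logarithmic
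Donaldson--Thomas series is $M(-q)^{\int_X c_3(T_X^{\log}\otimes K_X^{\log})}$,
with $M$ the MacMahon function. Guzman proved this using the logarithmic
degeneration formula and algebraic cobordism. We replace both by a short
Poincar\'e--Hopf argument. The exponent is the Euler number of the bundle of
logarithmic two-forms, and a continuous section of this bundle localizes the
invariants to any ball containing its zeros. The series therefore depends only
on the Euler number, and can be read off from a toric example. The cases of
empty and smooth $D$, due to Li and Levine--Pandharipande, follow at the same time.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
We work over $\mathbb{C}$. On a smooth connected projective threefold $X$, the
deformation theory of ideal sheaves gives $\Hilb^n(X)$ a virtual class of
dimension zero. A formula for its degree was predicted in \cite{MNOP1} and proved
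by Li \cite{Li} and by Levine--Pandharipande \cite{LP}. The theory relative to a
smooth divisor was constructed by Li--Wu \cite{LW}. There the formula was
predicted in \cite{MNOP2} and proved in \cite{LP}.

Maulik--Ranganathan \cite{MR} extended the relative theory to a simple normal
crossings (snc) divisor $D\subset X$. We call $(X,D)$ an \emph{snc pair}, write
$\Hilb^n(X,D)$ for its logarithmic Hilbert scheme of points, and put
\[
\mathrm{Z}(X,D)=1+\sum_{n\ge1}\deg[\Hilb^n(X,D)]^{\vir}q^n,\qquad
\alpha(X,D)=\int_X c_3(T_X^{\log}\otimes K_X^{\log}).
\]
Here $T_X^{\log}=T_X(-\log D)$ and $K_X^{\log}=K_X(D)$. Our purpose is to give a
simpler proof of the following theorem, which was conjectured in \cite{MR}.

\begin{theo}[Guzman \cite{Gu}]\label{main}
For every snc pair $(X,D)$,
\[
\mathrm{Z}(X,D)=M(-q)^{\alpha(X,D)},\qquad M(q)=\prod_{n\ge1}(1-q^n)^{-n}.
\]
\end{theo}

The proofs in \cite{Li,LP,Gu} all rest on the torus localization computation of
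\cite{MNOP2}. So does ours, and we use it in this form.

\begin{theo}[{Maulik--Nekrasov--Okounkov--Pandharipande
\cite[Theorem 3]{MNOP2}}]\label{toric}
The formula of Theorem \ref{main} holds when $X$ is toric and $D$ is a smooth
torus invariant divisor.
\end{theo}

To reach a general pair, Guzman constructs a logarithmic cobordism ring and finds
generators for it in dimension three. This requires the logarithmic degeneration
formula \cite{MR2}, the double point presentation of algebraic cobordism and the
resulting formula for smooth $D$ \cite{LP}, and the cobordism theory of varieties
with line bundles \cite{LeeP}.

We pass from Theorem \ref{toric} to Theorem \ref{main} without any of these
results. The starting point is that
\[
F:=T_X^{\log}\otimes K_X^{\log}\cong\Omega_X^2(\log D).
\]
A two-form along a finite subscheme defines a linear functional on its
obstruction space, and this functional is nonzero unless the form vanishes at
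every point of the support. By cosection localization, a continuous section of
$F$ then confines the computation of $\mathrm{Z}(X,D)$ to subschemes supported
near its zeros. We put all the zeros in one ball away from $D$. Up to homotopy,
the only datum left is the degree of the section on the boundary sphere, which is
$\alpha(X,D)$. Hence $\mathrm{Z}(X,D)$ is a function of this integer, and every
integer is attained by a toric pair with smooth boundary.

\subsection{Acknowledgments of earlier work}
Localization by holomorphic two-forms originates with Lee--Parker \cite{LPa}. Its
algebraic version, due to Kiem--Li \cite{KL}, is our main tool. The map from
two-forms along a subscheme to cosections (Definition \ref{cosection}) appears,
for empty $D$, in work of Chang \cite[\S4]{Ch}, who applies it to a global
holomorphic two-form and describes where the cosection degenerates. The idea of
studying these invariants by locality and homotopy is due to Li \cite{Li}, who
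shows that in the absolute case they are universal polynomials in the Chern
numbers. The step taken here is to localize on the total space of the
tautological bundle of $F$. This lets us use continuous two-forms, whose zeros
can be moved off $D$.

\section{The two-form cosection}

Fix an snc pair $(X,D)$ and $n\geq1$, and put $H=\Hilb^n(X,D)$. Chow groups and
(co)homology have rational coefficients.

\subsection{The logarithmic Hilbert scheme of points}
We recall what we need of the construction in \cite{MR}. The stack $S$ of
expansions is an Artin fan, of dimension zero. It depends on a choice of cone
structure, but the invariants do not \cite[Theorem 5.2.1]{MR}, so after
subdividing we may take $S$ smooth.

Let $\cY\to S$ be the universal expansion with its boundary and double locus
removed, and let $\rho:\cY\to X$ be the contraction. The morphism $\cY\to S$ is
smooth, separated and strict, and $\cY$ is open in a logarithmic modification of
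$X\times S$. Logarithmic modifications are logarithmically \'etale, so
\begin{equation}\label{forms}
\Omega^1_{\cY/S}=\rho^*\Omega^1_X(\log D),\qquad \Omega^2_{\cY/S}=\rho^*F .
\end{equation}
The stack $H$ is the open substack of stable subschemes in the relative Hilbert
scheme of $n$ points of $\cY/S$. It is proper and Deligne--Mumford. The
subschemes $\xi\in H$ with $\rho(\xi)\cap D=\emptyset$ form the open subscheme
$\Hilb^n(X\setminus D)$, which lies over the open point of $S$.

Let $\pi:\cY_H\to H$ be the pulled back family, $K=\Omega^3_\pi$ its relative
canonical bundle, and $I$ the ideal of the universal subscheme $\cZ$. The
traceless complex $P=R\sHom(I,I)_0$ is supported on $\cZ$, so removing the
boundary and double locus has not changed its pushforward. The Atiyah class and
duality give the perfect obstruction theory
\[
\mathbb{E}=R\pi_*(P\otimes K)[2]\longrightarrow \mathbb{L}_{H/S};
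\]
see \cite[\S5.1]{MR} and \cite[\S4]{HT}. Its obstruction sheaf is
$\Ob=h^1(\mathbb{E}^\vee)$. The intrinsic normal cone $\mathfrak{C}$ of $H/S$
lies in the rank zero bundle stack $\mathfrak{E}=h^1/h^0(\mathbb{E}^\vee)$, and
$[H]^{\vir}=0^!_{\mathfrak{E}}[\mathfrak{C}]$ \cite{BF}.

\subsection{The cosection}
A \emph{cosection} is a homomorphism $\Ob\to\cO$. We also regard it as a
fibrewise linear function on $\mathfrak{E}$. Since $\cZ$ is finite over $H$ and
$h^1(P)=\sExt^1(I,I)$, the sheaf of cosections is
\begin{equation}\label{dual}
\sHom(\Ob,\cO_H)=h^{-1}(\mathbb{E})=\pi_*\sExt^1(I,I\otimes K).
\end{equation}
Let $p:V\to H$ be the total space of the rank $3n$ vector bundle
$\pi_*(\rho^*F|_{\cZ})$. By \eqref{forms}, a point of $V$ is a pair $(\xi,u)$,
where $\xi$ is a finite subscheme of a fibre $Y$ of $\cY/S$ and
$u\in H^0(\Omega^2_Y|_\xi)$. We write $u(y)\in F_{\rho(y)}$ for the value of $u$
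at a point $y\in\xi$.

\begin{defn}\label{cosection}
A local section $u$ of $V$ gives an $\cO$-linear map
\[
\phi_u:I\to K|_{\cZ},\qquad g\mapsto dg\wedge u .
\]
Let $\partial:\sHom(I,K|_{\cZ})\to\sExt^1(I,I\otimes K)$ be the connecting map of
$0\to I\otimes K\to K\to K|_{\cZ}\to0$. By \eqref{dual}, $\partial\phi_u$ is a
cosection. It is linear in $u$, so we obtain a tautological cosection
\[
\sigma:p^*\Ob\to\cO_V .
\]
Let $N\subset V$ be the closed locus where $\sigma$ is not surjective.
\end{defn}

\begin{prop}\label{zeros}
If $(\xi,u)\in N$, then $u(y)=0$ for every $y\in\xi$.
\end{prop}

\begin{proof}
Since $\cZ$ is flat over $H$, the construction commutes with base change. Thus
the functional $\sigma|_{(\xi,u)}$ is $\partial\phi_u$, computed for the ideal
$I_\xi$ on the smooth threefold $Y$. There $\partial$ is injective, because
$\sHom(I_\xi,I_\xi)=\sHom(I_\xi,\cO_Y)=\cO_Y$ by Hartogs' theorem. So it suffices
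to show that $\phi_u\neq0$ if $u(y)\ne0$ for some $y$.

Choose a local function $x$ vanishing at $y$ such that $dx\wedge u$ is nonzero at
$y$. Then $dx\wedge u$ trivializes $K|_\xi$ at $y$. If $m\ge1$ is minimal with
$x^m\in I_{\xi,y}$, we get
\[
\phi_u(x^m)=m\,x^{m-1}\,dx\wedge u\neq0. \qedhere
\]
\end{proof}

\subsection{The localized class}
We use the two halves of cosection localization separately.

\begin{theo}[{Kiem--Li \cite[\S\S2--4]{KL}}]\label{KL}
\leavevmode
\begin{enumerate}
\item Consider a Deligne--Mumford stack, representable over a smooth Artin stack
$S$, with a relative perfect obstruction theory. Suppose that a cosection kills
the image of the Kodaira--Spencer map $T_{S'}\to\Ob$ over each smooth chart
$S'\to S$. Then it vanishes at every point of the intrinsic normal cone.
\item Let $\sigma$ be a cosection of a bundle stack $\mathfrak{F}$ over a
Deligne--Mumford stack $V$, and let $N\subset V$ be the locus where $\sigma$ is
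not surjective. There is a localized Gysin map
$0^!_\sigma:A_*(\sigma^{-1}(0))\to A_*(N)$ which, after pushing forward to $V$,
agrees with $0^!_{\mathfrak{F}}$.
\end{enumerate}
\end{theo}

The map $0^!_\sigma$ is built from proper pushforwards, ordinary Gysin maps and
intersections with Cartier divisors, so it commutes with \'etale pullback.

\begin{prop}\label{cone}
The function $\sigma$ on $p^*\mathfrak{E}$ vanishes at every point of
$p^*\mathfrak{C}$.
\end{prop}

\begin{proof}
Every point of $V$ lies on a section over an \'etale chart of $H$. By Theorem
\ref{KL}(1), applied to the cosections given by these sections, it is enough to
show that the Kodaira--Spencer map of $H/S$ is zero.

Let $T$ be affine and \'etale over $H\times_SS'$. A section of $T_{S'}|_T$ is an
extension of $T\to S'$ to the trivial first order thickening $T[\epsilon]$. Its
Kodaira--Spencer class is the obstruction to extending $\cZ_T$ to a flat family
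of subschemes of $\cY_{T[\epsilon]}$. Now $\cZ_T$ is affine and
$\cY_{T[\epsilon]}$ is smooth over $T[\epsilon]$, so the inclusion of $\cZ_T$
extends to a $T[\epsilon]$-morphism $\cZ_T[\epsilon]\to\cY_{T[\epsilon]}$. This
is a closed embedding, because it is one modulo $\epsilon$. Hence the obstruction
vanishes.
\end{proof}

\begin{defn}
The \emph{localized class} is
$\gamma=0^!_\sigma[p^*\mathfrak{C}]\in A_{3n}(N)$.
\end{defn}

Gysin maps commute with flat pullback, so the inclusion $\iota:N\to V$ satisfies
\begin{equation}\label{push}
\iota_*\gamma=0^!_{p^*\mathfrak{E}}[p^*\mathfrak{C}]=p^*[H]^{\vir}.
\end{equation}

\begin{eg}
Take $n=1$ and $D=\emptyset$. Then $H=X$, $V=F$, $\Ob=F^\vee$, and $\sigma$ is
the natural pairing. So $N$ is the zero section and $\gamma=-[X]$. Intersecting
\eqref{push} with a continuous section of $F$ shows that $\deg[H]^{\vir}$ is
minus its signed number of zeros, namely $-\alpha(X,\emptyset)$. This is the
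linear coefficient of $M(-q)^{\alpha(X,\emptyset)}$.
\end{eg}

\section{Reduction to a ball}

The goal of this section is the following statement.

\begin{theo}\label{depends}
If two snc pairs satisfy $\alpha(X,D)=\alpha(X',D')$, then
$\mathrm{Z}(X,D)=\mathrm{Z}(X',D')$.
\end{theo}

We first check that $\gamma$ is local on the threefold. We then compute
$\deg[H]^{\vir}$ from a continuous two-form on a ball, and finally arrange that
the two pairs have the same ball and the same form.

\begin{prop}\label{local}
Let $W$ be affine and $f:W\to X\setminus D$ \'etale. Let $G\subset\Hilb^n(W)$ be
an open set of subschemes on which $f$ is a closed embedding. Then the induced
map $G\to H$ is \'etale, and the pullbacks of $V$, $N$ and $\gamma$ to $G$ depend
only on $W$ and $G$.
\end{prop}

\begin{proof}
Since $f$ is \'etale, an infinitesimal deformation of $f(\xi)$ lifts uniquely to
one of $\xi$. So $G\to H$ is \'etale.

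The universal subscheme $\cZ_G\subset W\times G$ is open and closed in the
preimage of $f(\cZ_G)$. Deleting the rest of that preimage from $W\times G$ gives
an \'etale neighbourhood of $f(\cZ_G)$, on which $I$ pulls back to the ideal of
$\cZ_G$. As $P$ is supported on $f(\cZ_G)\cong\cZ_G$, the complex
$\mathbb{E}|_G$ can be computed on this neighbourhood. The Atiyah class commutes
with \'etale pullback. So does duality for complexes with this support, since
$f^!=f^*$; concretely, its trace map is the Grothendieck residue, which is
\'etale local \cite[III.9]{Ha}. Thus $\mathbb{E}|_G\to\mathbb{L}_G$ is the
obstruction theory formed directly from $\cZ_G\subset W\times G$.

The same is true of $V$ and $\sigma$, because $f^*F=\Omega_W^2$ and pullback
commutes with $d$. These data determine $N$, and they determine $\gamma$ because
$\mathfrak{C}$ and $0^!_\sigma$ commute with \'etale pullback.
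\end{proof}

From now on we use the analytic topology, and regard $\gamma$ as a class in the
Borel--Moore homology group $H^{BM}_{6n}(N)$. We refer to \cite[Chapter 19]{Fu}
for cycle classes and Thom classes, and to \cite{Be} for the rational cohomology
of Deligne--Mumford stacks.

Let $w$ be a continuous section of $V$ over an open set $O\subset H$, with
$w^{-1}(N)$ compact. Translating the Thom class of $V|_O$ by $w$ gives a class
supported on $w(O)$. It restricts to a class $\tau_w\in H^{6n}_c(N|_O)$, and we
define the intersection number
\[
w\cdot\gamma=\langle\tau_w,\gamma|_O\rangle .
\]
This number is unchanged when $O$ is shrunk around $w^{-1}(N)$. It is also
unchanged by a homotopy $w_t$ for which all the sets $w_t^{-1}(N)$ lie in one
compact subset of $O$. If $O=H$, the translated Thom class has compact support in
$V$ and integral one on each fibre, so \eqref{push} gives
\begin{equation}\label{degree}
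w\cdot\gamma=\deg[H]^{\vir}.
\end{equation}

Fix a Hermitian metric on $F$ and a continuous section $v$ of $F$. We cannot
restrict $v$ to a nonreduced subscheme, but an approximate restriction will do.
Put
\[
A=\bigl\{(\xi,u)\in V:\ |u(y)-v(\rho(y))|<1\ \text{ for all }y\in\xi\bigr\},
\]
and call a continuous section of $V$ \emph{close to $v$} if it takes values in
$A$. For an open set $B\subset X\setminus D$, let $\Hilb^n(B)\subset H$ be the
open set of subschemes supported in $B$.

\begin{prop}\label{PH}
Suppose that $|v|>1$ outside an open set $B\subset X\setminus D$. Then there are
sections $w$ of $V$ over $\Hilb^n(B)$ close to $v$, and each of them satisfies
$w\cdot\gamma=\deg[H]^{\vir}$.
\end{prop}

\begin{proof}
The set $A$ is open, since its complement is the image of a closed set under the
finite map $V\times_H\cZ\to V$. Its fibres over $H$ are convex. They are
nonempty, because the values of $u$ at the points of $\xi$ can be prescribed
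freely. So $A$ has continuous sections on small orbifold charts of $H$. Averaging
these over the finite stabilizer groups and gluing by a partition of unity gives
a section $w_0$ over all of $H$ which is close to $v$.

Let $Q\subset\Hilb^n(B)$ consist of the subschemes supported in the compact set
$\{|v|\le1\}\subset B$. It is compact, as the Hilbert--Chow morphism is proper.
If $(\xi,u)\in A\cap N$, then Proposition \ref{zeros} gives $|v(\rho(y))|<1$ for
all $y\in\xi$, so $\xi\in Q$. Hence a section close to $v$ meets $N$ only over
$Q$.

By \eqref{degree}, the restriction of $w_0$ to $\Hilb^n(B)$ therefore has
intersection number $\deg[H]^{\vir}$. Any other $w$ as in the statement has the
same intersection number, because the homotopy $(1-t)w_0+tw$ stays in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depends}]
Choose \'etale coordinates on affine neighbourhoods of a point of $X\setminus D$
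and a point of $X'\setminus D'$, centred at these points. The fibre product $W$
of the two neighbourhoods over $\mathbb{A}^3$ is \'etale over both. Let
$B\subset W$ be an open coordinate ball, so small that a neighbourhood of
$\overline{B}$ embeds in both $X$ and $X'$. Over $\overline{B}$, the bundles $F$
and $F'$ are both identified with $\Omega^2_W$.

The space $X\setminus B$ is a compact connected $6$-manifold with nonempty
boundary, so it has the homotopy type of a complex of dimension at most $5$. As
$F$ has real rank $6$, it has a nowhere vanishing continuous section $v$ over
$X\setminus B$. In a trivialization of $F$ over $\overline{B}$, the map
\[
v|_{\partial B}:S^5\to\mathbb{C}^3\setminus\{0\}
\]
has degree equal to the Euler number $\int_Xc_3(F)=\alpha(X,D)$. Choose $v'$ over
$X'\setminus B$ in the same way.

The two degrees are equal, so by Hopf's theorem $v|_{\partial B}$ and
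$v'|_{\partial B}$ are homotopic through nowhere vanishing sections. After
changing $v'$ in a collar of $\partial B$, we may assume that they coincide.
Extend both over $B$ by the same continuous section. Choose Hermitian metrics on
$F$ and $F'$ which agree over $\overline{B}$, and multiply $v$ and $v'$ by one
large constant, so that both have norm greater than $1$ outside $B$.

Fix $n$, and let $G\subset\Hilb^n(W)$ be the Zariski open set of subschemes which
embed in both $X$ and $X'$. It contains $\Hilb^n(B)$. Proposition \ref{local}
identifies $(V,N,\gamma)$ with $(V',N',\gamma')$ over $G$, and hence over
$\Hilb^n(B)$. A section $w$ over $\Hilb^n(B)$ is close to $v$ if and only if it
is close to $v'$. For such a section, Proposition \ref{PH} gives
\[
\deg[\Hilb^n(X,D)]^{\vir}=w\cdot\gamma=w\cdot\gamma'
=\deg[\Hilb^n(X',D')]^{\vir}. \qedhere
\]
\end{proof}

\section{Proof of the zero dimensional log DT formula}

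It remains to supply enough toric examples. Expanding in Chern roots gives
$\alpha(X,D)=\int_X(c_3-c_1c_2)(T_X^{\log})$.

\begin{prop}\label{examples}
Every integer equals $\alpha(X,D)$ for some smooth projective toric threefold $X$
and some smooth irreducible torus invariant divisor $D$.
\end{prop}

\begin{proof}
For $k\in\mathbb{Z}$, let $X=\mathbb{P}(\cO\oplus\cO(k))$ over $\mathbb{P}^2$.
Let $D$ and $E$ be the invariant sections with normal bundles $\cO(k)$ and
$\cO(-k)$, and let $h$ be the pullback of the hyperplane class. The relative
tangent bundle is $\cO(D+E)$, so $T_X^{\log}$ is an extension of the pullback of
$T_{\mathbb{P}^2}$ by $\cO(E)$. Thus
\[
c(T_X^{\log})=(1+E)(1+3h+3h^2).
\]
From $h^3=0$, $h^2E=1$ and $hE^2=-k$ we get $c_3=3$ and $c_1c_2=12-3k$. So
$\alpha(X,D)=3k-9$.

Blowing up a point outside $D$ raises $\alpha(X,D)$ by $2$. Indeed,
$\alpha(X,\emptyset)=\chi_{\mathrm{top}}(X)-24\chi(\cO_X)$ rises by $2$. The
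difference $\alpha(X,D)-\alpha(X,\emptyset)$ does not change: since
$c(T_X^{\log})=c(T_X)/(1+D)$, it is the integral over $D$ of a polynomial in
$D|_D$ and the Chern classes of $T_X|_D$.

The section $E$ contains three torus fixed points. Blowing up $j$ of them gives a
toric pair with $\alpha=3k-9+2j$. With $k\in\mathbb{Z}$ and $j\in\{0,1,2\}$,
these values cover $\mathbb{Z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $(X,D)$, choose a toric pair $(X',D')$ as in Proposition \ref{examples}
with $\alpha(X',D')=\alpha(X,D)$. Since $D'$ is smooth, the logarithmic
invariants of $(X',D')$ are its relative invariants \cite{MR}. Theorems
\ref{depends} and \ref{toric} now give
\[
\mathrm{Z}(X,D)=\mathrm{Z}(X',D')=M(-q)^{\alpha(X',D')}=M(-q)^{\alpha(X,D)}.
\qedhere
\]
\end{proof}

\end{document}
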